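\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\tr}{tr}
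\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathsf e}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\fc}{\check f}
\newcommand{\etc}{{\check\eta}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bE}{\mathbf E}
\newcommand{\bi}{\mathbf i}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Jg}{J^{\mathrm{gr}}}

\begin{document}
\title{Saturation for Nilpotent Varieties and the Generic Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Schofield's formula for generic homomorphisms to every irreducible component of Lusztig's nilpotent variety: the Hom dimension from a general presentation to a general module is a value of the tropical $F$-polynomial. The semi-invariants of each component are therefore saturated, and Fei's generic pairing holds for all pairs of weights over the quotients $\Pi/I_w$ of any preprojective algebra. We also give a quiver on ten vertices for which the generic pairing, and even the equality of its two tropical sides, fails for a very general potential. These potentials are Jacobi-infinite; the Jacobi-finite conjecture is not settled here.
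\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\subsection{The generic pairing}
Let $\delta$ be a weight and $\etc$ a coweight of a finite-dimensional algebra. Take the cokernel $M$ of a general projective presentation of weight $\delta$ and the kernel $N$ of a general injective presentation of coweight $\etc$. Submodules of $N$ give a lower bound $f_\etc(\delta)$ for $\hom(\delta,\etc)=\dim\Hom(M,N)$, and quotients of $M$ give a lower bound $\fc_\delta(\etc)$. The \emph{generic pairing} asserts that both are sharp:
\begin{equation}\label{eq:pairing}
f_\etc(\delta)=\hom(\delta,\etc)=\fc_\delta(\etc).
\end{equation}
Fei conjectured this for nondegenerate Jacobi-finite quivers with potentials. There it is equivalent to a saturation property and gives the Fock--Goncharov duality pairing for generic bases \cite{FeiTrop,FeiRank}. An instance of \eqref{eq:pairing} is also the hypothesis under which the Hessian defect computes the tropical denominator of a generic character in \cite{FeiHess}.

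For an acyclic quiver, \eqref{eq:pairing} is Schofield's theorem \cite[Theorem 5.4]{Sch}; see also \cite{CB}. Derksen--Weyman \cite{DW} used it to prove saturation for quiver semi-invariants, recovering the Knutson--Tao theorem \cite{KT}. Over an arbitrary algebra, Fei proves the first equality after replacing $\delta$ by a multiple, and no multiple is needed when $\ee(\delta,\delta)=0$ \cite[Theorem 3.6]{FeiTrop}. He also treats reachable weights and mutation-acyclic quivers. The difficulty lies with wild weights over algebras with relations, where Schofield's dimension count is unavailable. We treat all such weights for preprojective algebras, and exhibit an obstruction for Jacobian algebras.

\subsection{Nilpotent varieties}
Let $\Gamma$ be any finite quiver without loops, $\Pi$ its preprojective algebra, and $\Lambda_V$ Lusztig's variety of nilpotent $\Pi$-module structures on a graded vector space $V$.

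\begin{mainA}[Theorem~\ref{thm:schofield} and Corollary~\ref{cor:saturation}]
Let $N$ be general in an irreducible component $Z$ of $\Lambda_V$. For each $\delta\in\Z^{\Gamma_0}$,
\[
\hom(\delta,Z)=\max_{L\subseteq N}\pair{\delta}{\dv L}.
\]
If $Z$ has a nonzero semi-invariant of weight $n\delta$ for some $n\geq1$, then it has a nonzero determinantal semi-invariant of weight $\delta$.
\end{mainA}

For acyclic $\Gamma$, the representation space of $\Gamma$ is one component of $\Lambda_V$. On that component, Theorem A gives the results of Schofield and Derksen--Weyman. The other components are usually singular. The maximum above is the support function of the Harder--Narasimhan polytope of Baumann--Kamnitzer--Tingley \cite{BKT}. Its values at chamber weights were expressed as Hom dimensions in \cite{BK,BKT}. Theorem A covers every integral weight, including those outside the Tits cone and its negative.

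We follow Schofield's idea of passing to the cokernel of a general morphism. The new step is Theorem~\ref{thm:independence}: this cokernel is general in a component of a smaller nilpotent variety, \emph{independently of the presentation used to form it}. Its proof replaces the dimension count by linear symplectic reduction. The closest earlier statements are the factorization of components along torsion pairs \cite{BKT} and the theorem of Aizenbud--Lapid that generic extensions of components form a component \cite{AL}. In our situation the submodule need not be a torsion part, and it moves with the presentation.

\subsection{Preprojective quotients}
For a Weyl group element $w$, let $I_w\subseteq\Pi$ be the ideal of Buan--Iyama--Reiten--Scott \cite{BIRS}. The algebra $\Pi/I_w$ is finite-dimensional. It is the endomorphism algebra of the projective-injective generator in their categorification of the unipotent cell of $w$.

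\begin{mainB}[Theorem~\ref{thm:pairing}]
The generic pairing \eqref{eq:pairing} holds for all weights and coweights of $\Pi/I_w$. For positive integers $m,n$,
\[
\hom(m\delta,n\etc)=mn\hom(\delta,\etc),\qquad
\ee(m\delta,n\eta)=mn\,\ee(\delta,\eta),\qquad
\dv(n\delta)=n\,\dv(\delta).
\]
\end{mainB}

The last equality says that direct powers of a presentation of maximal rank again have maximal rank. This can fail for other algebras; the question is studied by Bobi\'nski--Schr\"oer \cite{BS}.

\subsection{Very general potentials}
The zero-support theorem of \cite{FeiHess} is obtained by taking a very general potential. One might hope that the same choice forces \eqref{eq:pairing}. By itself it does not. As in \cite{CLS}, we study a completed Jacobian algebra $J$ through its truncations $J/\m^p$, where $\m$ is the arrow ideal.

\begin{mainC}[Theorem~\ref{thm:counterexample}]
Let $Q$ be the triangle product of $\widetilde D_4$ and the Kronecker quiver. There are explicit vectors $\delta,\etc$ such that, for every potential with general cubic part and every truncation with $p\geq6$,
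\[
f_\etc(\delta)=0<\fc_\delta(\etc)\leq\hom(\delta,\etc),
\qquad \hom(2\delta,\etc)=0.
\]
In particular, this holds for very general, hence nondegenerate, potentials.
\end{mainC}

Thus the two tropical pairings of general representations can differ, in contrast with the reciprocity theorem for theta functions \cite{CMMM}. The potentials in Theorem C are Jacobi-infinite, while Theorems A and B concern preprojective algebras. We neither prove nor disprove Fei's conjecture in its Jacobi-finite form.

\subsection{Conventions and notation}
The ground field is $\C$. We use right modules and compose paths from left to right. We write $e_i$ for a vertex idempotent, $\mathbf e_i$ for a unit vector, $\pair{-}{-}$ for the standard scalar product, and $D$ for linear duality. Varieties are reduced. A property is \emph{general} if it holds on a dense open subset.

\begin{center}\small
\begin{tabular}{@{}ll@{}}
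\toprule
Symbol & Meaning\\\midrule
$\PHom(\delta)$ & Space of projective presentations of weight $\delta$.\\
$f_N,\ \fc_N$ & Tropical $F$-polynomials for submodules and for quotients.\\
$\bE_V,\ \Lambda_V$ & Representations of the double quiver, and the nilpotent variety.\\
$\hom(\delta,Z),\ \ee(\delta,Z)$ & Generic Hom and $\E$ dimensions for a component $Z$.\\
$\Pi_\bi$ & Quotient of $\Pi$ attached to a word $\bi$.\\
$\OO(n),\ U_m$ & Preprojective and preinjective Kronecker modules.\\
\bottomrule
\end{tabular}
\end{center}

Sections~\ref{sec:presentations} and~\ref{sec:nilpotent} contain preliminaries. Section~\ref{sec:morphisms} proves the independence theorem, from which Section~\ref{sec:saturation} deduces Theorems A and B. Theorem C is proved in Section~\ref{sec:counterexample}, and Section~\ref{sec:further} lists open problems.

\section{Preliminaries on general presentations}\label{sec:presentations}

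\subsection{Presentation spaces}
Let $A$ be a finite-dimensional quotient of a path algebra in which the arrow ideal is nilpotent. Put $P_i=e_iA$ and $I_i=D(Ae_i)$. Following \cite{DF}, a weight $\delta$ determines
\[
P_\pm=\bigoplus_iP_i^{\oplus\max(\pm\delta(i),0)},\qquad
\PHom(\delta)=\Hom_A(P_-,P_+).
\]
For $d\in\PHom(\delta)$ and a finite-dimensional module $N$, let $\Hom(d,N)$ and $\E(d,N)$ be the kernel and cokernel of
\[
d_N^*:\Hom_A(P_+,N)\longrightarrow\Hom_A(P_-,N),\qquad g\longmapsto g\circ d.
\]
Their dimensions satisfy
\begin{equation}\label{eq:euler}
\hom(d,N)-\ee(d,N)=\pair{\delta}{\dv N}.
\end{equation}
For $L\subseteq N$, the snake lemma gives an exact sequence
\begin{equation}\label{eq:right-exact}
\E(d,L)\longrightarrow\E(d,N)\longrightarrow\E(d,N/L)\longrightarrow0.
\end{equation}
Dually, a coweight $\etc$ determines a space of injective presentations $\check d:I_+\to I_-$, and $\Hom(M,\check d)=\Hom_A(M,\ker\check d)$.

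Let $Z$ be an irreducible variety of $A$-modules. We denote the minima of $\hom(d,N)$ and $\ee(d,N)$ on $\PHom(\delta)\times Z$ by $\hom(\delta,Z)$ and $\ee(\delta,Z)$. They are attained on a dense open set. Presentations lift along algebra surjections, so these numbers do not change when $A$ is replaced by a quotient acting on all modules in $Z$.

\subsection{Tropical $F$-polynomials}
The functions introduced in \cite{FeiTrop} are
\[
f_N(\delta)=\max_{L\subseteq N}\pair{\delta}{\dv L},\qquad
\fc_N(\delta)=\max_{L\subseteq N}\pair{\delta}{\dv N/L}.
\]
Thus $f_N(\delta)-\fc_N(-\delta)=\pair{\delta}{\dv N}$. Since $\hom(d,N)\geq\hom(d,L)\geq\pair{\delta}{\dv L}$, we have
\begin{equation}\label{eq:bound}
\hom(d,N)-f_N(\delta)=\ee(d,N)-\fc_N(-\delta)\geq0.
\end{equation}
Dually, $\hom(M,\check d)\geq\fc_M(\etc)$. Having a submodule of a given dimension vector is a closed condition, and only finitely many dimension vectors can occur. Hence $f_N$ and $\fc_N$ are independent of $N$ on a dense open subset of $Z$. We call these functions $f_Z$ and $\fc_Z$.

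The cokernels of general presentations of weight $\delta$ are dense in an irreducible component of a representation variety of $A$, the \emph{principal component} of $\delta$ \cite[Theorem 2.3]{DF}. Its dimension vector is $\dv(\delta)$, and its tropical functions are $f_\delta,\fc_\delta$. Kernels of general injective presentations likewise define $f_\etc,\fc_\etc$. In $\hom(\delta,\etc)$ and $\ee(\delta,\eta)$, the second argument stands for its principal component.

\section{Preliminaries on nilpotent varieties}\label{sec:nilpotent}

\subsection{The symplectic form}
Fix a finite quiver $\Gamma$ without loops. Its double $\overline\Gamma$ has a reverse arrow $a^*$ for each arrow $a$, and
\[
\Pi=\C\overline\Gamma\Big/\Big(\sum_a(aa^*-a^*a)\Big).
\]
For a finite-dimensional $\Gamma_0$-graded space $V$, let $\bE_V$ be the space of representations of $\overline\Gamma$ on $V$. It carries the symplectic form
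\[
\omega(x,y)=\sum_a\bigl(\tr(x_ay_{a^*})-\tr(x_{a^*}y_a)\bigr).
\]
The nilpotent $\Pi$-modules form a closed subvariety $\Lambda_V$. We write $N_x$ for the module given by $x\in\Lambda_V$.

\begin{theorem}[{\cite[Theorems 12.3 and 12.9]{Lus}}]\label{thm:lusztig}
Each irreducible component of $\Lambda_V$ has dimension $\frac12\dim\bE_V$, and its tangent space at a smooth point is Lagrangian.
\end{theorem}

\subsection{Linear reduction}
Let $V'\subseteq V$ be a graded subspace and $V''=V/V'$. Let $F\subseteq\bE_V$ consist of the representations preserving $V'$. An element $\xi\in F$ has diagonal blocks $\xi'\in\bE_{V'}$ and $\xi''\in\bE_{V''}$. We need the following standard fact.

\begin{lemma}\label{lem:reduction}
If $\mathcal L\subseteq\bE_V$ is Lagrangian, then the image of $\mathcal L\cap F$ in $\bE_{V'}\oplus\bE_{V''}$ has half the dimension of that space.
\end{lemma}
\begin{proof}
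By the trace formula for $\omega$, the space $F^\perp$ consists of the elements of $F$ with zero diagonal blocks. Hence $F/F^\perp=\bE_{V'}\oplus\bE_{V''}$. From $(\mathcal L\cap F)^\perp=\mathcal L+F^\perp$ we obtain
\[
\dim(\mathcal L\cap F)-\dim(\mathcal L\cap F^\perp)
=\tfrac12\dim\bE_V-\dim F^\perp=\tfrac12\dim(F/F^\perp).\qedhere
\]
\end{proof}

\subsection{Finite-dimensional quotients}
Put $\mathfrak a_i=\Pi(1-e_i)\Pi$. For a word $\bi=(i_1,\ldots,i_r)$ in the vertices, set
\[
\Pi_\bi=\Pi/\mathfrak a_{i_1}\cdots\mathfrak a_{i_r}.
\]
Each $\mathfrak a_i$ contains all arrows, so paths of length $r$ vanish in $\Pi_\bi$. If $\bi$ is a reduced word for $w$, then $\Pi_\bi=\Pi/I_w$ by the definition in \cite{BIRS}. The next lemma is the usual dimension count of \cite[Section 12]{Lus}.

\begin{lemma}\label{lem:components}
Every irreducible component of $\rep_V(\Pi_\bi)$ is an irreducible component of $\Lambda_V$.
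\end{lemma}
\begin{proof}
We show by induction on $r$ that $\rep_V(\Pi_\bi)$ is empty or of pure dimension $\frac12\dim\bE_V$. For $r=0$, only $V=0$ occurs.

Let $i=i_1$, $\bi'=(i_2,\ldots,i_r)$, and $n=\sum_{j\to i}\dim V(j)$, where the sum runs over arrows of $\overline\Gamma$. Fix $V'\subseteq V$ with $V/V'$ supported at $i$ and of dimension $m$. We have $N_x\mathfrak a_i=V'$ exactly when the arrows into $i$ jointly have image $V'(i)$. A $\Pi_\bi$-module with this property restricts to a point of the open subset of $\rep_{V'}(\Pi_{\bi'})$ where the total incoming map at $i$ is surjective.

To extend such a point to $V$, one chooses the outgoing arrows on a complement of $V'(i)$. The only condition is the relation at $i$, which requires their values to lie in the kernel of the signed incoming map. The extensions therefore form a vector bundle of rank $m(n-\dim V'(i))$. Varying $V'$ adds $m\dim V'(i)$ dimensions. The total increase is
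\[
mn=\tfrac12\dim\bE_V-\tfrac12\dim\bE_{V'}.
\]
Taking the finite union over $m$ completes the induction.
\end{proof}

\section{General morphisms}\label{sec:morphisms}

\subsection{The incidence variety}\label{ss:incidence}
Fix a component $Z\subseteq\Lambda_V$ and a weight $\delta$ with $\hom(\delta,Z)>0$. We take presentations over $A=\Pi/\m^p$, where $p\geq\dim V$. Let $G=\prod_i\GL(V(i))$, and let
\[
U\subseteq\PHom(\delta)\times Z^{\mathrm{sm}}
\]
be the $G$-stable dense open set on which $\hom(d,N_x)=\hom(\delta,Z)$. Here $Z^{\mathrm{sm}}$ is the smooth locus.

A homomorphism out of $P_\pm$ is determined by the images of the standard generators. This identifies $\Hom_A(P_\pm,N_x)$ with a vector space independent of $x$. The maps $d_{N_x}^*$ then form a morphism of trivial bundles of constant rank over $U$. Its kernel
\[
\mathcal T=\{(d,x,g):(d,x)\in U,\ g:P_+\to N_x,\ g\circ d=0\}
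\]
is a vector bundle over $U$. In particular, $\mathcal T$ is smooth and irreducible, and its tangent vectors are precisely the first-order solutions of $g\circ d=0$.

Let $\mathcal T^\circ$ be the open set where $\dv\im g$ takes its general value $\beta$. Our assumption gives $\beta\neq0$. Taking images defines a $G$-equivariant morphism from $\mathcal T^\circ$ to the graded Grassmannian $\Gr_\beta(V)$. Fix $V'\in\Gr_\beta(V)$, and let $\mathcal S$ be its fibre. Then
\[
\mathcal T^\circ=G\times_{G'}\mathcal S,
\]
where the stabilizer $G'$ of $V'$ is connected. Hence $\mathcal S$ is smooth and irreducible, and it meets every nonempty $G$-stable open subset of $\mathcal T$.

The map $\mathcal T\to\PHom(\delta)$ is a $G$-invariant submersion. At a point of $\mathcal S$, the tangent spaces to $\mathcal S$ and to the $G$-orbit span that of $\mathcal T$. Therefore
\begin{equation}\label{eq:submersion}
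\mathcal S\longrightarrow\PHom(\delta)\quad\text{is a submersion.}
\end{equation}
We use the notation $F,V'',\xi',\xi''$ of Lemma~\ref{lem:reduction} for this $V'$.

\subsection{First-order deformations}

\begin{lemma}\label{lem:same-E}
If $(d,x,g)\in\mathcal T$ and $L=\im g$, then $\ee(d,N_x)=\ee(d,N_x/L)$.
\end{lemma}
\begin{proof}
Since $P_-$ is projective, every map $P_-\to L$ is $g\circ\dot d$ for some $\dot d\in\PHom(\delta)$. The tangent vector $(\dot d,0)$ to $U$ lifts to the vector bundle $\mathcal T$. Thus $g\circ\dot d+\dot g\circ d=0$ for some $\dot g:P_+\to N_x$. This shows that $\E(d,L)\to\E(d,N_x)$ is zero. Now use \eqref{eq:right-exact}.
\end{proof}

The next lemma says that a deformation of the target preserving the image can be matched by a deformation of the presentation.

\begin{lemma}\label{lem:absorption}
Let $s=(d,x,g)\in\mathcal S$ and $\xi\in T_xZ\cap F$. There is $\dot d\in\PHom(\delta)$ with $(\dot d,\xi,0)\in T_s\mathcal S$. If $\xi'=0$, one can take $\dot d=0$.
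\end{lemma}
\begin{proof}
Work over $\C[\epsilon]$ with $\epsilon^2=0$. The relations of $A$ vanish on $Z$, so $x+\epsilon\xi$ makes $V[\epsilon]$ an $A[\epsilon]$-module. Because $\xi\in F$, the subspace $V'[\epsilon]$ is a submodule. Keeping the images of the generators fixed defines
\[
g_\epsilon:P_+[\epsilon]\longrightarrow V'[\epsilon].
\]
This map is surjective, since its reduction modulo $\epsilon$ is.

As $g\circ d=0$, we have $g_\epsilon\circ d=\epsilon r$ for a homomorphism $r:P_-\to\im g$. By projectivity, $r=-g\circ\dot d$ for some $\dot d$. Then $g_\epsilon\circ(d+\epsilon\dot d)=0$, so $(\dot d,\xi,0)$ is tangent to $\mathcal T$. The image of $g_\epsilon$ is the constant subspace $V'[\epsilon]$, so this vector is tangent to the fibre $\mathcal S$.

If $\xi'=0$, the module structure on $V'[\epsilon]$ is constant. Then $r=0$, and we may take $\dot d=0$.
\end{proof}

\subsection{Independence of the cokernel}

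\begin{theorem}\label{thm:independence}
There are irreducible components $Z'\subseteq\Lambda_{V'}$ and $Z''\subseteq\Lambda_{V''}$ for which both maps
\begin{align*}
\pi:\mathcal S&\longrightarrow Z'\times Z'',&(d,x,g)&\longmapsto(x',x''),\\
\rho:\mathcal S&\longrightarrow\PHom(\delta)\times Z'',&(d,x,g)&\longmapsto(d,x'')
\end{align*}
are dominant.
\end{theorem}
\begin{proof}
Submodules and quotients of nilpotent modules are nilpotent, so $\pi$ takes values in $\Lambda_{V'}\times\Lambda_{V''}$. By Lemma~\ref{lem:absorption}, the image of its differential at $s=(d,x,g)$ is
\begin{equation}\label{eq:image}
\{(\xi',\xi''):\xi\in T_xZ\cap F\}.
\end{equation}
Since $T_xZ$ is Lagrangian, Lemma~\ref{lem:reduction} shows that this space has dimension $\frac12(\dim\bE_{V'}+\dim\bE_{V''})$. By Theorem~\ref{thm:lusztig}, this is the dimension of $\Lambda_{V'}\times\Lambda_{V''}$. The irreducible variety $\overline{\pi(\mathcal S)}$ is therefore a component of that product, and so has the form $Z'\times Z''$.

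Choose $s$ such that $\pi(s)$ is a smooth point of $Z'\times Z''$. Then \eqref{eq:image} equals $T_{x'}Z'\oplus T_{x''}Z''$. Given $\zeta\in T_{x''}Z''$, we can thus find $\xi\in T_xZ\cap F$ with $\xi'=0$ and $\xi''=\zeta$. The last assertion of Lemma~\ref{lem:absorption} gives $(0,\xi,0)\in T_s\mathcal S$.

Consequently the image of the differential of $\rho$ contains $0\oplus T_{x''}Z''$. It also projects onto $\PHom(\delta)$, by \eqref{eq:submersion}. The differential is surjective, and $\rho$ is dominant.
\end{proof}

\section{Saturation and the generic pairing}\label{sec:saturation}

\subsection{Schofield's formula}

\begin{theorem}\label{thm:schofield}
For every irreducible component $Z\subseteq\Lambda_V$ and every weight $\delta$,
\[
\hom(\delta,Z)=f_Z(\delta),\qquad \ee(\delta,Z)=\fc_Z(-\delta).
\]
\end{theorem}
\begin{proof}
By \eqref{eq:bound}, it suffices to prove $\ee(\delta,Z)\leq\fc_Z(-\delta)$. We use induction on $\dim V$. If $\hom(\delta,Z)=0$, which includes the case $V=0$, then \eqref{eq:euler} gives
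\[
\ee(\delta,Z)=-\pair{\delta}{\dv V}\leq\fc_Z(-\delta).
\]

Otherwise we apply Section~\ref{sec:morphisms}. By Theorem~\ref{thm:independence}, a general $(d,x,g)\in\mathcal S$ satisfies
\[
\ee(d,N_{x''})=\ee(\delta,Z''),\qquad \fc_{N_{x''}}=\fc_{Z''}.
\]
It also satisfies $\fc_{N_x}=\fc_Z$, since this holds on a nonempty $G$-stable open subset of $\mathcal T$. We have $\dim V''<\dim V$. Lemma~\ref{lem:same-E} and the induction hypothesis give
\[
\ee(\delta,Z)=\ee(d,N_x)=\ee(d,N_{x''})=\ee(\delta,Z'')=\fc_{N_{x''}}(-\delta).
\]
Every quotient of $N_{x''}$ is a quotient of $N_x$, so the last number is at most $\fc_Z(-\delta)$.
\end{proof}

\begin{example}
The formula can fail at special points, as a classical example shows. Let $\Gamma$ have three arrows $1\to2$. Put $N(1)=\C^3$ and $N(2)=\bigwedge^2\C^3$. Let the arrows act by exterior multiplication with a basis, and their reverses by zero. For $\delta=(1,-1)$ we have $f_N(\delta)=0$. However, $d_N^*$ is always of the form $v\wedge-$, so it has a nonzero kernel.
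\end{example}

\subsection{Semi-invariants}
Suppose $\pair{\delta}{\dv V}=0$. For $d\in\PHom(\delta)$, the function $c^d(x)=\det d_{N_x}^*$ is a semi-invariant on $\Lambda_V$. Its character depends only on $\delta$, and we say that it has weight $\delta$. By King's criterion \cite[Proposition 3.1]{King}, a semi-invariant of weight $n\delta$, with $n\geq1$, can be nonzero at $x$ only if $f_{N_x}(\delta)=0$.

\begin{corollary}\label{cor:saturation}
For a component $Z\subseteq\Lambda_V$ and a weight with $\pair{\delta}{\dv V}=0$, the following are equivalent:
\begin{enumerate}
\item $Z$ has a nonzero semi-invariant of weight $n\delta$ for some $n\geq1$;
\item a general module in $Z$ is $\delta$-semistable, that is, $f_Z(\delta)=0$;
\item $c^d|_Z\neq0$ for some $d\in\PHom(\delta)$.
\end{enumerate}
\end{corollary}
\begin{proof}
King's criterion gives $(1)\Rightarrow(2)$. Under (2), Theorem~\ref{thm:schofield} shows that the square matrix $d_{N_x}^*$ is injective for a general pair $(d,x)$. This proves (3), which clearly implies (1).
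\end{proof}

The condition $\pair{\delta}{\dv V}=0$ is automatic for the weight of a nonzero semi-invariant, since scalars act trivially on $\Lambda_V$. This completes the proof of Theorem A.

\subsection{The generic pairing for preprojective quotients}
Weights of $\Pi_\bi$ are indexed by the vertices occurring in $\bi$.

\begin{theorem}\label{thm:pairing}
For every word $\bi$, all weights $\delta$ and coweights $\etc$ of $\Pi_\bi$ satisfy
\[
f_\etc(\delta)=\hom(\delta,\etc)=\fc_\delta(\etc).
\]
For every further weight $\eta$ and all $m,n\geq1$,
\[
\hom(m\delta,n\etc)=mn\hom(\delta,\etc),\qquad
\ee(m\delta,n\eta)=mn\,\ee(\delta,\eta),\qquad
\dv(n\delta)=n\,\dv(\delta).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:components}, the principal component of $\etc$ is a component of a nilpotent variety. Theorem~\ref{thm:schofield} gives the first equality of the pairing.

For the second, note that $\Pi^{\mathrm{op}}\simeq\Pi$ and that duality takes components of nilpotent varieties to such components. It takes an injective presentation of coweight $\etc$ to a projective presentation of weight $\etc$. Moreover, $\Hom(M,\check d)=\Hom(D\check d,DM)$ and $f_{DM}=\fc_M$. Apply Theorem~\ref{thm:schofield} to the dual of the principal component of $\delta$.

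Tropical functions are positively homogeneous in their arguments. Hence
\[
\hom(m\delta,n\etc)=m\,f_{n\etc}(\delta)=m\,\fc_\delta(n\etc)=mn\hom(\delta,\etc).
\]
The remaining formulas follow from $\dv(\delta)(i)=\hom(\delta,\mathbf e_i)$ and $\ee(\delta,\eta)=\hom(\eta,-\delta)$, where $\mathbf e_i$ and $-\delta$ are coweights. The latter identity is the Auslander--Reiten duality $\E(d,N)\simeq D\Hom(N,\nu d)$, with $\nu$ the Nakayama functor \cite{DF}.
\end{proof}

In particular, the condition $\ee(\delta,\eta)=\ee(\eta,\delta)=0$, which governs canonical decomposition \cite[Theorem 4.4]{DF}, depends only on the rays through $\delta$ and $\eta$.

\section{Failure for a very general potential}\label{sec:counterexample}

\subsection{The quiver}
Let $Q$ have vertices $j,j'$ for $0\leq j\leq4$, and arrows
\[
x_j,y_j:j\to j',\qquad p_i:0\to i,\qquad p_i':0'\to i',\qquad r_i,s_i:i'\to0,
\]
where $0\leq j\leq4$ and $1\leq i\leq4$. The \emph{degree} of a path is its number of arrows $r_i,s_i$. A path of degree zero has length at most two, and a cycle of degree $k$ has length $3k$. Write a potential as $W=W_1+W_2+\cdots$ by degree.

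The cubic part $W_1$ is given by eight $2\times2$ matrices. For each $i$, one pairs $r_i,s_i$ with $p_ix_i,p_iy_i$, and one pairs them with $x_0p_i',y_0p_i'$. We say that $W$ has \emph{general cubic part} if all eight are invertible. After changing bases among the $r_i,s_i$, and then among the $x_i,y_i$, we may assume
\begin{equation}\label{eq:cubic}
W_1=\sum_{i=1}^4\bigl((p_ix_i-x_0p_i')r_i+(p_iy_i-y_0p_i')s_i\bigr).
\end{equation}
A very general potential has general cubic part and is nondegenerate \cite[Corollary 7.4]{DWZ}.

\begin{theorem}\label{thm:counterexample}
Let $W$ have general cubic part, and put
\[
\delta=\mathbf e_0-\mathbf e_{0'}-\mathbf e_{1'},\qquad \etc=4\mathbf e_{1'}-3\mathbf e_1.
\]
Over $J(Q,W)/\m^p$, for every $p\geq6$, we have
\[
\hom(\delta,\etc)\geq\fc_\delta(\etc)\geq1,\qquad
\hom(2\delta,\etc)=\fc_{2\delta}(\etc)=f_\etc(\delta)=0.
\]
\end{theorem}

The proof views the vertices $1,1'$ as a Kronecker quiver. The relation at $0'$ produces there a torsion sheaf on $\mathbb P^1$ which is not cyclic. The single relation at $1'$ cannot generate this sheaf. For $2\delta$ there are two such sheaves at different points, and two relations do generate their sum.

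\subsection{The graded Jacobian algebra}
In this section, $\Gamma$ is the $\widetilde D_4$-quiver with arrows $p_i$. Its preprojective algebra $\Pi=\bigoplus_k\Pi_k$ is graded by the number of starred arrows. With $c_i=p_ip_i^*$, the relations are
\[
p_i^*p_i=0,\qquad c_1+c_2+c_3+c_4=0.
\]
It follows that
\begin{equation}\label{eq:small-degrees}
e_1\Pi_1e_1=0,\qquad \dim e_0\Pi_1e_1=2.
\end{equation}
Indeed, the second space has generators $c_2p_1,c_3p_1,c_4p_1$, and the only relation is that their sum vanishes.

Let $K$ be the Kronecker algebra and $S=\C[x,y]$ with its usual grading. We number the source and sink of $K$ by $0$ and $1$. The preprojective algebra $\Theta=\bigoplus_k\Theta_k$ of $K$ has $e_a\Theta_ke_b=S_{2k+b-a}$, with polynomial multiplication. Also $-\otimes_K\Theta_k=\tau^{-k}$ on $K$-modules \cite{Rin}.

A sheaf $\mathcal F$ on $\mathbb P^1$ gives the $K$-module $(H^0\mathcal F,H^0\mathcal F(1))$. For $n\geq-1$, we write $\OO(n)$ also for the module $(S_n,S_{n+1})$. This functor identifies torsion sheaves with regular modules. The indecomposable preinjective modules are
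\[
U_m=\bigl(H^1\OO(-m-1),H^1\OO(-m)\bigr),\qquad \dv U_m=(m,m-1),\qquad m\geq1.
\]
We use the standard facts $\tau^{-2}U_4=0$ and $\Hom_K(U_4,U_5)=0$, and the injective resolution
\begin{equation}\label{eq:U5}
0\longrightarrow U_5\longrightarrow U_2^{\oplus4}\longrightarrow U_1^{\oplus3}\longrightarrow0.
\end{equation}

Let $\Jg$ be the uncompleted Jacobian algebra of \eqref{eq:cubic}. Its degree-zero part is $B=\C\Gamma\otimes K$, of global dimension two. By \cite[Theorem 6.10]{Kel}, $\Jg$ is the tensor algebra of $\Ext_B^2(DB,B)$ over $B$. The K\"unneth formula identifies it with the Segre product
\[
\Jg=\bigoplus_{k\geq0}\Pi_k\otimes\Theta_k;
\]
see also \cite{HIO,Thi}. Put $e=e_1+e_{1'}$, so that $eBe=K$. As right $K$-modules,
\begin{equation}\label{eq:segre}
e_j\Jg_ke=e_j\Pi_ke_1\otimes\OO(2k),\qquad
e_{j'}\Jg_ke=e_j\Pi_ke_1\otimes\OO(2k-1).
\end{equation}

\subsection{The weight $\delta$}
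Let $\overline J$ be the quotient of $J(Q,W)$ by all paths of degree at least two. Every path of length six has such a degree, so $\overline J$ is a quotient of each truncation in the theorem.

\begin{lemma}\label{lem:first-order}
There is a square-zero extension $0\to\Jg_1\to\overline J\to B\to0$, in which $\Jg_1$ has its given $B$-bimodule structure.
\end{lemma}
\begin{proof}
Work modulo degree two. For an arrow $a$ of degree zero, $\partial_aW=\partial_aW_1$. For $a\in\{r_i,s_i\}$, the element $\partial_aW$ runs from $0$ to $i'$. Every nontrivial path ending at $0$ or starting at $i'$ has positive degree. Hence $u(\partial_aW)v=u(\partial_aW_1)v$ for all paths $u,v$ which are not both trivial.

The Jacobian ideal is thus spanned by the degree-one part of the Jacobian ideal of $W_1$, together with the eight elements $\partial_{r_i}W,\partial_{s_i}W$. The degree-zero parts of these eight elements are linearly independent. They therefore impose no further relation in degree one.
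\end{proof}

\begin{proposition}\label{prop:lower}
A general cokernel of weight $\delta$ has a quotient of dimension one at both $1$ and $1'$.
\end{proposition}
\begin{proof}
It suffices to work over $\overline J$. By \eqref{eq:small-degrees}, \eqref{eq:segre} and Lemma~\ref{lem:first-order}, we have $e\overline Je=K$ and $P_{1'}e=\OO(-1)$. We also have exact sequences
\begin{gather*}
0\longrightarrow\OO(1)^{\oplus2}\longrightarrow P_{0'}e\longrightarrow\OO(-1)\longrightarrow0,\\
0\longrightarrow\OO(2)^{\oplus2}\longrightarrow P_0e\longrightarrow\OO\longrightarrow0.
\end{gather*}
Let $(d',d''):P_{0'}\oplus P_{1'}\to P_0$ be general, with cokernel $M$. The degree-zero part of $d'$ is a nonzero linear form $\ell$, vanishing at a point $q\in\mathbb P^1$. On the outer terms of the two sequences, $d'$ acts by multiplication with $\ell$. Its cokernel $C$ on the middle terms therefore lies in an exact sequence
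\[
0\longrightarrow\OO_q^{\oplus2}\longrightarrow C\longrightarrow\OO_q\longrightarrow0.
\]
Thus $C$ corresponds to a sheaf of length three killed by the square of the maximal ideal at $q$. It has at least two cyclic summands, so $\dim\Hom_K(C,\OO_q)\geq2$.

Now $Me$ is the cokernel of a map $\OO(-1)\to C$, and $\dim\Hom_K(\OO(-1),\OO_q)=1$. Some nonzero map $C\to\OO_q$ consequently factors through $Me$. It is surjective because $\OO_q$ is simple regular. Let $L\subseteq Me$ be the kernel of the induced map. Since $e\overline Je=K$, we have $(L\overline J)e=L$. Hence $(M/L\overline J)e=\OO_q$, which has dimension vector $(1,1)$.
\end{proof}

\subsection{The weight $2\delta$}

\begin{proposition}\label{prop:upper}
Over every truncation of $J(Q,W)$, we have $\hom(2\delta,\etc)=0$.
\end{proposition}
\begin{proof}
First take $W=W_1$. Over $\Jg$, define $d:P_{0'}^{\oplus2}\oplus P_{1'}^{\oplus2}\to P_0^{\oplus2}$ by left multiplication with
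\[
\begin{pmatrix}
1\otimes x+c_2\otimes y^3&0&p_1\otimes y&c_3p_1\otimes y^3\\
0&1\otimes y+c_2\otimes x^3&p_1\otimes x&c_3p_1\otimes x^3
\end{pmatrix}.
\]
Put $M=\coker d$ and $X=Me$. Let $R_+$ be the positive-degree ideal of $e\Jg e$. We claim that $X/XR_+$ is a quotient of $U_4^{\oplus2}$.

The left $e_0\Pi e_0$-module $e_0\Pi e_1/(e_0\Pi e_1\Pi_{>0}e_1)$ is generated by $p_1$ and is killed by the two-sided ideal generated by $c_1$. It is therefore a quotient of the exterior algebra
\[
Y=\C\langle c_2,c_3\rangle/\bigl(c_2^2,\ c_3^2,\ (c_2+c_3)^2\bigr),
\]
which has basis $1,c_2,c_3,c_2c_3$. Since $\Theta_k\Theta_l=\Theta_{k+l}$, the reductions of $P_0e$ and $P_{0'}e$ modulo $R_+$ are quotients of
\[
\bigoplus_kY_k\otimes\OO(2k)\qquad\text{and}\qquad\bigoplus_kY_k\otimes\OO(2k-1).
\]
The reduction of $P_{1'}e$ is $\OO(-1)$. It suffices to compute the cokernel of the matrix on these larger modules.

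Left multiplication by $c_2$ preserves the decomposition $Y=\langle1,c_2\rangle\oplus\langle c_3,c_2c_3\rangle$. On the first summand, the first two columns act by
\[
\begin{pmatrix}x&0\\y^3&x\end{pmatrix},\ \begin{pmatrix}y&0\\x^3&y\end{pmatrix}:
\OO(-1)\oplus\OO(1)\longrightarrow\OO\oplus\OO(2).
\]
Their cokernels are cyclic sheaves of length two at $x=0$ and $y=0$, respectively. Each is generated by the summand $\OO$. Their direct sum is thus $\OO_\Delta$, where $\Delta$ is the divisor $x^2y^2=0$. All line bundles in these matrices have degree at least $-1$, so the cokernels as sheaves give the cokernels as $K$-modules.

The third column gives a surjection of sheaves $\OO(-1)\to\OO_\Delta$, with kernel $\OO(-5)$. By the cohomology sequence, its cokernel as a map of $K$-modules is $U_4$. The second summand of $Y$ gives the same matrices twisted by $\OO(2)$. The fourth column again maps $\OO(-1)$ onto their cokernel sheaf, and gives another $U_4$. This proves the claim.

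By \eqref{eq:small-degrees}, the bimodule $R_+$ is a direct sum of copies of $\Theta_k$ with $k\geq2$. Hence $U_4\otimes_KR_+=0$. The module $XR_+/XR_+^2$ is a quotient of $(X/XR_+)\otimes_KR_+$, so it vanishes. Thus $XR_+=XR_+^n$ for every $n\geq1$. For each truncation $M_p=M/M\m^p$, it follows that $M_pe$ is a quotient of $U_4^{\oplus2}$.

Let $\check d:I_{1'}^{\oplus4}\to I_1^{\oplus3}$ be given by the same matrix of linear forms in $x_1,y_1$ as \eqref{eq:U5}. Then
\[
\Hom(M_p,\check d)=\Hom_K(M_pe,U_5)=0.
\]

For arbitrary $W$, put $W(t)=\sum_kt^{k-1}W_k$. If $t\neq0$, rescaling the $r_i,s_i$ identifies its Jacobian algebra with that of $W$. Lift $d$ and $\check d$ to the fixed algebra $\C Q/\m^p$. For the potential $W(t)$, the space $\Hom(\coker d,\ker\check d)$ consists of the maps $g:P_+\to I_+$ over this fixed algebra which satisfy $g\circ d=0$ and $\check d\circ g=0$, and whose image is killed by all $\partial_aW(t)$. These are linear equations in $g$, with coefficients polynomial in $t$. They have only the zero solution at $t=0$, hence also at some $t\neq0$.
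\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counterexample}]
Proposition~\ref{prop:lower} gives $\fc_\delta(\etc)\geq4-3=1$. By \eqref{eq:bound} and its dual, we have $\hom(\delta,\etc)\geq\fc_\delta(\etc)$, and the nonnegative numbers $2f_\etc(\delta)=f_\etc(2\delta)$ and $\fc_{2\delta}(\etc)$ are at most $\hom(2\delta,\etc)$. This is zero by Proposition~\ref{prop:upper}.
\end{proof}

\begin{remark}
The algebra $B$ is $2$-representation-infinite \cite{HIO}, so the Ginzburg algebra of $W_1$ has cohomology only in degree zero. Filtering the Ginzburg algebra of $W$ then shows that the associated graded algebra of $J(Q,W)$ is $\Jg$. No choice of higher terms makes this example Jacobi-finite.
\end{remark}

\section{Further directions}\label{sec:further}

\subsection{Jacobi-finite potentials}
Lemmas~\ref{lem:same-E} and~\ref{lem:absorption} do not use the preprojective relations. These enter only in Theorem~\ref{thm:independence}, where they force the family of images and cokernels to be a product. Over a Jacobian algebra, the two may share moduli. Theorem~\ref{thm:counterexample} shows that any replacement for this step must use more than generality of the potential.

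\begin{problem}
Prove \eqref{eq:pairing} for nondegenerate Jacobi-finite potentials, or at least for quivers with a reddening sequence.
\end{problem}

\subsection{Pairs of components}
In Theorem~\ref{thm:schofield} the target component is arbitrary, but the source is a general presentation. Generic Hom dimensions between two arbitrary components are related, in type $A$, to intertwining operators for $p$-adic general linear groups \cite{LM,Dro}.

\begin{problem}
Find an analogue of the reduction in Section~\ref{sec:morphisms} for morphisms between two arbitrary components of nilpotent varieties.
\end{problem}

\end{document}
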